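# Duality of Narasimhan–Ramanan branes from reduced divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franco, Gothen, Oliveira and Peón-Nieto showed that the (BBB)-branes attached to an unramified cover of a curve are fibrewise Fourier–Mukai dual to sheaves on Lagrangians of Hecke modifications. We give a short proof. The compactified Jacobian of a nodal curve is smoothly covered by configurations of distinct points, and on this cover Arinkin's kernel is a plain tensor product. The transform then follows from the seesaw theorem, and the Lagrangian property from the residue theorem.

## 1. Previous results and what is new

The duality is [FGOP, Theorem 6.5]. Its content is their Theorem 6.4, which gives the supports of the transformed branes and two tensor identities, together with their Theorem 5.15, which says that the supports form Lagrangians. Their proof compares Poincaré bundles by calculations with determinants of cohomology. It deduces isotropy from the theory of unipotent branes [FP] in a second Higgs moduli space. They note that Arinkin already knew their results on the transform and normalisation.

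The strongest later result I know is due to Franco, Hanson, Horn and Oliveira [FHHO, Theorem A]. They compute the transform of objects pushed forward from any partial normalisation of a nodal curve, and relate the answer to spin structures. Their proof takes about twenty pages. It uses curvilinear Hilbert schemes, flag schemes, a new "Chow–Hilbert" algebraic space, and comparisons of universal families. Proposition 2 below is a form of their theorem for the full normalisation.

**What is new is the proof.**

- Reduced divisors already cover the compactified Jacobian, provided they may pass through the nodes. This sharpens Arinkin's statement for curvilinear subschemes [A2, §4.3]. Points never collide, so none of the auxiliary spaces above is needed.
- On this cover we check only a local property: being the direct image of a line bundle on the normalisation. The seesaw theorem does the rest, so no descent data have to be compared.
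- Isotropy is one residue calculation, independent of [FP].

No result of [FGOP], [FHHO] or [FP] is used.

One printed identity in [FGOP] needs an amendment. I prove the amended identity in all cases, determine exactly when the printed one holds, and give an example where it fails. A corrigendum to [FGOP] is cited in [FHHO]. I have not seen it, and I claim no priority for the amendment.

## 2. Statement

We work over $\mathbb C$. Let $X$ be a smooth projective curve of genus $g\ge2$, and fix $K_X^{1/2}$. As in [FGOP], let $p:C\to X$ be a connected unramified cover of degree $n$ with Galois group $\Gamma$. Put
$$g_C=n(g-1)+1,\qquad \delta=n(n-1)(g-1),\qquad J_C=\operatorname{Pic}^0(C).$$
The moduli space $\mathcal M$ of Higgs bundles of rank $n$ and degree $0$ on $X$ has dimension $2(g_C+\delta)$.

### Spectral curves

Locally on $X$, a form $\phi\in H^0(C,K_C)$ has $n$ branches $\phi_i(x)\,dx$. For $N\in J_C$, the spectral curve $Y\subset T^*X$ of $(p_*N,p_*\phi)$ is
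$$\prod_i\bigl(z-\phi_i(x)\bigr)=0.$$
Let $H$ be the open set of forms for which $Y$ is integral and nodal, and fix $\phi\in H$. Then $\phi$ defines the normalisation $\nu:C\to Y$.

Write $\pi:Y\to X$ for the projection. Adjunction gives $\omega_Y=\pi^*K_X^n$, so $Y$ has arithmetic genus $g_C+\delta$ and has $\delta$ nodes. Let $a_i,b_i\in C$ lie over the $i$-th node. Put
$$A=\pi^*K_X^{(n-1)/2},\qquad A_C=\nu^*A=p^*K_X^{(n-1)/2}.$$
Both have degree $\delta$.

The Hitchin fibre of $Y$ is the variety $\bar J$ of torsion-free sheaves of rank one and degree $\delta$ on $Y$ [BNR]. Let $J\subset\bar J$ be the locus of line bundles, and define $\iota:J_C\to\bar J$ by $N\mapsto\nu_*N$.

Let $\bar P$ be Arinkin's Poincaré sheaf, transported to $\bar J\times\bar J$ by $G\mapsto G\otimes A^{-1}$. Let $\Theta$ be the Fourier–Mukai functor with kernel $\bar P$. Put $\bar P_0=\bar P|_{\{\nu_*\mathcal O_C\}\times\bar J}$.

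### Hecke loci

Let $\mu:\Pi\to\operatorname{Pic}^\delta(C)$ be the bundle of parabolic modules. Its fibre over $M$ is the space $Z_M=(\mathbb P^1)^\delta$ of tuples of lines $V_i\subset M_{a_i}\oplus M_{b_i}$. Define $\tau:\Pi\to\bar J$ by
$$0\to\tau(M,V)\to\nu_*M\to\bigoplus_i(M_{a_i}\oplus M_{b_i})/V_i\to0.\tag{1}$$
It is classical that $\tau$ is the normalisation of $\bar J$ and is an isomorphism over $J$ [OS, Bh].

The sheaf $\tau(M,V)$ is invertible exactly when no $V_i$ is a coordinate axis. It is then obtained by gluing the fibres of $M$ along the $V_i$. Hence $\tau(Z_M)$ is the closure of
$$T_M=\{G\in J:\nu^*G\cong M\}.$$

The Hecke locus $\mathrm{NR}^M\subset\mathcal M$ consists of the Higgs bundles whose spectral sheaf is the kernel of a surjection $\nu_*M\to\mathcal O_{\operatorname{Sing}Y}$, for some $\phi\in H$. In other words, it is the union of the sets $\tau(Z_M)$ as $\phi$ varies.

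### The (BBB)-branes

For a degree zero line bundle $F$ on a smooth curve, let $\check F$ be the flat line bundle on the Jacobian that restricts to $F$ under the Abel–Jacobi map $c\mapsto\mathcal O(c_0-c)$. The opposite sign convention replaces $F$ by $F^{-1}$.

Let $L\in\operatorname{Pic}^0(X)$ and $F\in\operatorname{Pic}^0(C)$. The two branes are sheaves on $(J_C\times H^0(K_C))/\Gamma$:

- $\mathscr L$ is the pullback of $\check L$ by $(N,\phi)\mapsto\operatorname{Nm}N$.
- $\mathscr F$ is the direct image of $\check F\boxtimes\mathcal O$ under the quotient map.

We regard them as sheaves on $\mathcal M$ through $(N,\phi)\mapsto(p_*N,p_*\phi)$. Put
$$\hat L=p^*L\otimes A_C,\qquad \hat F=F\otimes A_C,\qquad \mathcal D_M=\tau_*\mathcal O_{Z_M}(-1,\dots,-1).$$

**Theorem.** *For every $\phi\in H$ and $M\in\operatorname{Pic}^\delta(C)$ the following hold.*

**(a)** *The transforms of the branes are*
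$$\Theta(\mathscr L|_{\bar J})\cong\mathcal D_{\hat L}[-g_C],\qquad 
\Theta(\mathscr F|_{\bar J})\cong\bigoplus_{\gamma\in\Gamma}\mathcal D_{\gamma^*\hat F}[-g_C].$$
*Their supports are $\overline{T_{\hat L}}=\mathrm{NR}^{\hat L}\cap\bar J$ and $\bigcup_\gamma\overline{T_{\gamma^*\hat F}}=\mathrm{NR}^{\hat F}\cap\bar J$.*

**(b)** $\mathcal D_M\otimes\tau_*\mathcal O_\Pi\cong\tau_*\mathcal O_{Z_M}\otimes\bar P_0$.

**(c)** *The sheaf in (b) is isomorphic to $\bar P_0|_{\overline{T_M}}$ if and only if $\tau|_{Z_M}$ is injective.*

**(d)** *$\mathrm{NR}^M$ is a complex Lagrangian subvariety of the smooth locus of $\mathcal M$.*

Restrictions and tensor products in this statement are underived, as in [FGOP].

Summing (b) over $M=\gamma^*\hat F$ gives the identity of [FGOP, Theorem 6.4(ii)]. Taking $M=\hat L$ gives that of Theorem 6.4(i), except that $\tau_*\mathcal O_{Z_M}$ is replaced there by $\mathcal O_{\overline{T_M}}$. That replacement rests on the assertion that $\tau|_{Z_M}$ is always an embedding, which fails in the example of §7.

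In [FGOP], the "flat bundle" of the dual (BAA)-brane is the transformed sheaf, described through these identities. No connection on it is constructed there or here. Part (a) determines the sheaf on every fibre.

## 3. The two kernels

These are the facts about Poincaré sheaves that we quote. Fix $c_0\in C$ over a smooth point $y_0\in Y$.

**The classical kernel.** Let $\mathcal N$ be the universal line bundle on $J_C\times C$, trivial along $c_0$. The Poincaré bundle $P$ on $J_C\times\operatorname{Pic}^\delta(C)$ is trivial on $\{\mathcal O_C\}\times\operatorname{Pic}^\delta(C)$, and
$$P|_{J_C\times\{A_C(c_1+\dots+c_d-dc_0)\}}\cong\bigotimes_j\mathcal N|_{J_C\times\{c_j\}}.\tag{2}$$
Its restriction to $J_C\times\{\hat F\}$ is $\check F^{-1}$. So by [Mu] its transform $\Theta_C$ sends $\check F$ to a shifted skyscraper sheaf:
$$\Theta_C(\check F)\cong\mathcal O_{\{\hat F\}}[-g_C].\tag{3}$$

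**Arinkin's kernel.** Let $\mathcal U$ be the universal family of the sheaves $G\otimes A^{-1}$ on $\bar J\times Y$, trivial along $y_0$. Write $\mathcal U^{\boxtimes d}$ for the tensor product of its $d$ pullbacks to $\bar J\times Y^d$. For $d\gg0$ the Abel map
$$\operatorname{Hilb}^d(Y)\to\bar J,\qquad D\mapsto A\otimes I_D^\vee(-dy_0)$$
is smooth. Arinkin constructs $\bar P$ as the descent along this map of
$$(\psi_*\sigma^*\mathcal U^{\boxtimes d})^{\rm sign}\otimes(\det\mathcal A)^{-1}$$
[A2, §§4.1, 4.4]. Here $\psi$ and $\sigma$ map the isospectral Hilbert scheme to $\operatorname{Hilb}^d(Y)$ and $Y^d$, and $\mathcal A$ has fibre $H^0(\mathcal O_D)$.

We use this definition only for reduced $D$. Let $U\subset Y^d$ be the open set of tuples of distinct points, **nodes allowed**. Over the reduced subschemes, $\psi$ is the $S_d$-torsor with total space $U$, and $\sigma$ is the inclusion. Pulling back to $U$ trivialises both this torsor and $\mathcal A$. So the Abel map $\alpha:U\to\bar J$ is smooth, and the definition reads
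$$(1\times\alpha)^*\bar P\cong\mathcal U^{\boxtimes d}|_{\bar J\times U}.\tag{4}$$

We also use three standard properties:

- $\bar P$ is symmetric and flat over each factor [A2, Theorem A and §6].
- If $\bar P_G$ is the slice of $\bar P$ attached to a degree zero sheaf $G$, then $(\bar P_G)^\vee\cong\bar P_{G^\vee}$ [A2, §6 and Lemma 2.1].
- $\bar J$ is Gorenstein with trivial dualising sheaf [A1, Corollary 9].

## 4. The transform

**Lemma 1.** *For $d\gg0$, the map $\alpha:U\to\bar J$ is surjective.*

*Proof.* For $G\in\bar J$ put $I=G^\vee\otimes A(-dy_0)$, a sheaf of degree $-d$. Take $d$ so large that $I^\vee$ is globally generated for every $G$. Let $s:I\to\mathcal O_Y$ be general. By Bertini, its zeros on the smooth locus are simple.

At a node $y$, the stalk $I_y$ is isomorphic to $\mathcal O_y$ or to $\mathfrak m_y$. In the first case a general $s$ is onto at $y$. In the second case every homomorphism $I_y\to\mathcal O_y$ lands in $\mathfrak m_y$, and some homomorphism has image $\mathfrak m_y$. By Nakayama's lemma, having image $\mathfrak m_y$ is an open condition on the class of $s$ in $I^\vee\otimes\mathbb C(y)$. So it holds for general $s$.

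Thus $s$ identifies $I$ with the ideal of a reduced subscheme $D$ of length $d$. Since $Y$ is Gorenstein, $G$ is reflexive, and so $G\cong A\otimes I_D^\vee(-dy_0)$. ∎

From now on, a map and its product with the identity of $J_C$ have the same name. We omit pullbacks along projections.

**Proposition 2.** *There is a line bundle $W$ on $\Pi$ such that, on $J_C\times\bar J$,*
$$\mathcal Q:=(\iota\times1)^*\bar P\cong\tau_*(\mu^*P\otimes W).$$

*Proof.* The scheme $U\times_{\bar J}\Pi$ is smooth, because it is smooth over $\Pi$. Its projection to $U$ is finite, and is an isomorphism between the preimages of $J$. These preimages are dense because smooth maps are open. So this scheme is the normalisation of $U$, which is the preimage $\tilde U$ of $U$ in $C^d$. We obtain a Cartesian square with smooth surjective horizontal maps, where $\rho=\nu^d$:
$$\begin{array}{ccc}
\tilde U&\xrightarrow{\ \tilde\alpha\ }&\Pi\\
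{\scriptstyle\rho}\downarrow&&\downarrow{\scriptstyle\tau}\\
U&\xrightarrow{\ \alpha\ }&\bar J .
\end{array}$$
Moreover,
$$\mu\tilde\alpha(c_1,\dots,c_d)=A_C(c_1+\dots+c_d-dc_0).\tag{5}$$
This is clear when no $c_j$ lies over a node, and follows everywhere by density.

The pullback of $\mathcal U$ to $J_C\times Y$ is $\nu_*(\mathcal N\otimes A_C^{-1})$, by the universal property and the normalisation at $y_0$. Finite direct images commute with external tensor products over $J_C$. So (4) gives
$$\alpha^*\mathcal Q\cong\rho_*\mathcal S,\qquad \mathcal S=(\mathcal N\otimes A_C^{-1})^{\boxtimes d},$$
and $\mathcal S$ is a line bundle on $J_C\times\tilde U$.

Put $\mathcal R=\tau^*\mathcal Q/\text{torsion}$. Smooth pullback commutes with removing torsion. The map $\rho^*\rho_*\mathcal S\to\mathcal S$ is surjective and generically bijective. Hence
$$\tilde\alpha^*\mathcal R\cong\rho^*\rho_*\mathcal S/\text{torsion}\cong\mathcal S.$$
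Under $\alpha^*$, the natural map $\mathcal Q\to\tau_*\mathcal R$ becomes the identity of $\rho_*\mathcal S$. By faithful flatness, $\mathcal R$ is a line bundle and $\mathcal Q\cong\tau_*\mathcal R$.

By (2) and (5), $\mathcal R$ and $\mu^*P$ are isomorphic on each slice $J_C\times\{\tilde\alpha(c)\}$. These are all the slices, since $\tilde\alpha$ is onto. By the seesaw theorem, the two bundles differ by a line bundle $W$ pulled back from $\Pi$. ∎

Restricting to $\mathcal O_C\in J_C$ gives
$$\bar P_0\cong\tau_*W.\tag{6}$$
Since $\bar P$ is flat over the first factor, $\mathcal Q$ is also its derived pullback, and so is the kernel of $\Theta\circ\iota_*$. The projection formula, flat base change along $\mu$, and (3) now give
$$\Theta(\iota_*\check F)\cong\tau_*\bigl(W\otimes\mu^*\Theta_C(\check F)\bigr)\cong\tau_*(W|_{Z_{\hat F}})[-g_C].\tag{7}$$

**Lemma 3.** *$W^2\cong\omega_\Pi$. In particular, $W|_{Z_M}\cong\mathcal O(-1,\dots,-1)$ for all $M$.*

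*Proof.* Duality for the finite map $\nu$ gives
$$(\nu_*\mathcal O_C)^\vee\cong\nu_*K_C^{1-n}\cong\nu_*\mathcal O_C\otimes A^{-2}.$$
So $\nu_*\mathcal O_C\otimes A^{-1}$ is self-dual, and hence so is $\bar P_0$. By (6) and duality for $\tau$,
$$\tau_*W\cong\mathcal Hom(\tau_*W,\omega_{\bar J})\cong\tau_*(W^{-1}\otimes\omega_\Pi).$$
This isomorphism is $\tau_*\mathcal O_\Pi$-linear, because it is so over $J$ and the sheaves are torsion-free. Thus $W\cong W^{-1}\otimes\omega_\Pi$. Finally, $\omega_\Pi|_{Z_M}=\mathcal O(-2,\dots,-2)$. ∎

**Proof of (a).** By uniqueness of normalisation, the forms with spectral curve $Y$ make up the free orbit $\Gamma\phi$. The corresponding normalisation maps are the $\nu\circ\gamma$. Hence
$$\mathrm{NR}^M\cap\bar J=\bigcup_\gamma\tau(Z_{\gamma^*M}).\tag{8}$$

This fibre of $\phi\mapsto Y$ is reduced. Indeed, the variation of $\prod_j(z-\phi_j)$, evaluated at $z=\phi_i$, is $-\dot\phi_i\prod_{j\ne i}(\phi_i-\phi_j)$, which vanishes only if $\dot\phi_i=0$.

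So the fibre of $(J_C\times H)/\Gamma$ over $Y$ is one copy of $J_C$, mapped to $\bar J$ by $\iota$. Abel–Jacobi maps commute with $\operatorname{Nm}$ and with $\Gamma$ up to translation. The definitions of the branes therefore give
$$\mathscr L|_{\bar J}\cong\iota_*\bigl((p^*L)\check{\ }\bigr),\qquad 
\mathscr F|_{\bar J}\cong\bigoplus_\gamma\iota_*\bigl((\gamma^*F)\check{\ }\bigr).$$
Now (7) and Lemma 3 give the transforms. The support of $\mathcal D_M$ is $\tau(Z_M)=\overline{T_M}$. The claims about supports follow from (8), since $A_C$ and $\hat L$ are $\Gamma$-invariant. ∎

## 5. The tensor identities

**Proof of (b).** We show that $W$ descends to a line bundle on a neighbourhood of $\tau(Z_M)$.

Let $\lambda=\det R\Gamma(Y,\mathcal U\otimes A)$, a line bundle on $\bar J$. On any fibre of $\mu$, the family (1) is trivial along $y_0$, so it is the pullback of $\mathcal U\otimes A$. Its middle term is constant, and its $i$-th quotient is $\mathcal O(1)$ on the $i$-th factor. So $\tau^*\lambda$ restricts to $\mathcal O(-1,\dots,-1)$. By Lemma 3 and the seesaw theorem,
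$$W\cong\tau^*\lambda\otimes\mu^*B$$
for a line bundle $B$ on $\operatorname{Pic}^\delta(C)$.

By (1), we have $\nu^*\tau(M,V)/\text{torsion}=M(-D)$ with $0\le D\le\sum_i(a_i+b_i)$. Hence $\tau(Z_{M'})$ meets $\tau(Z_M)$ for only finitely many $M'$. The bundle $B$ is trivial on a neighbourhood of this finite set. Since $\tau$ is closed, it follows that $W\cong\tau^*\lambda$ over a neighbourhood of $\tau(Z_M)$.

Both sides of (b) are supported on $\tau(Z_M)$. By (6) and the projection formula, both are isomorphic to $\lambda\otimes\tau_*\mathcal O_{Z_M}\otimes\tau_*\mathcal O_\Pi$. ∎

**Proof of (c).** The map $\tau$ is unramified, because its faithfully flat base change $\rho$ is. So if $\tau|_{Z_M}$ is injective, it is a closed embedding, and $\tau_*\mathcal O_{Z_M}=\mathcal O_{\overline{T_M}}$.

Conversely, suppose $G\in\tau(Z_M)$ has $k$ preimages in $\Pi$, of which $m$ lie in $Z_M$. By (6), the fibre at $G$ of the sheaf in (b) has dimension $mk$. The fibre of $\bar P_0|_{\overline{T_M}}$ has dimension $k$. An isomorphism forces $m=1$. ∎

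## 6. The Lagrangian property

**Proof of (d).** Higgs bundles with integral spectral curve are stable, so $\mathrm{NR}^M$ lies in the smooth locus.

The nodes are simple zeros of the differences $\phi_i-\phi_j$, so they form a finite étale cover of $H$. As $\phi$ varies, the spaces $Z_M$ therefore form a $(\mathbb P^1)^\delta$-bundle $\mathcal Z\to H$. The maps $\phi\mapsto Y$ and $\tau$ are finite, so $\mathcal Z$ maps finitely onto $\mathrm{NR}^M$. Thus $\mathrm{NR}^M$ is irreducible of dimension $g_C+\delta=\frac12\dim\mathcal M$.

Up to a constant, the symplectic form is $d\theta$, where $\theta$ is the Serre pairing of the Higgs field $\varphi$ with the deformation class $\dot E\in H^1(\operatorname{End}E)$ [BR]. It suffices to show that $\theta$ vanishes on the dense open subset of $\mathcal Z$ where the spectral sheaf is invertible. Take a holomorphic arc in this subset, and denote derivatives along it by dots.

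By (1), $E$ is a varying subsheaf of the fixed bundle $p_*M$. The two agree outside small discs around the points of $\pi(\operatorname{Sing}Y)$. On such a disc write
$$p_*M=\mathcal O^n,\qquad \varphi=\operatorname{diag}(\phi_i)\,dx.$$
A generator of the spectral sheaf over the disc, chosen holomorphically along the arc, is a vector of units $(u_1,\dots,u_n)$. So $E$ has as a frame the columns of the matrix $S=(u_i\phi_i^{\,j-1})_{i,j}$. Up to an overall sign, $\dot E$ is represented by the matrices $\dot SS^{-1}$ on the boundary circles.

For $f\in\mathcal O[z]$ of degree less than $n$,
$$\dot SS^{-1}:\ \bigl(u_if(\phi_i)\bigr)_i\longmapsto\bigl(\dot u_if(\phi_i)+u_if'(\phi_i)\dot\phi_i\bigr)_i .$$
Taking $f=\prod_{j\ne i}(z-\phi_j)$ gives
$$(\dot SS^{-1})_{ii}=\frac{\dot u_i}{u_i}+\sum_{j\ne i}\frac{\dot\phi_i}{\phi_i-\phi_j}.$$
The first term is holomorphic. Therefore
$$\pm\theta=\sum_x\operatorname{Res}_x\operatorname{tr}(\varphi\,\dot SS^{-1})
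=\sum_x\operatorname{Res}_x\sum_{i\ne j}\frac{\phi_i\dot\phi_i}{\phi_i-\phi_j}\,dx,$$
where $x$ runs over $\pi(\operatorname{Sing}Y)$.

The last differential does not depend on the coordinate or on the numbering of the branches. It is thus a global meromorphic one-form on $X$, with no poles outside $\pi(\operatorname{Sing}Y)$. The residue theorem gives $\theta=0$. ∎

This completes the proof of the Theorem.

## 7. Injectivity in (c) can fail

Let $C$ be the genus five curve $w^2=t^{12}+1$. The involution $\gamma(t,w)=(-t,-w)$ exchanges the two points over $t=0$ and the two over $t=\infty$. So it acts freely, and $X=C/\gamma$ has genus three.

The form
$$\phi=t(t^2-1)\,\frac{dt}{w}$$
satisfies $\gamma^*\phi=-\phi$. It has eight simple zeros, lying over $t=0,1,-1,\infty$. So $Y$ is integral with four nodes, and $b_i=\gamma(a_i)$.

Let $a_1,a_2$ be the points over $t=1$. Then $b_1,b_2$ are the points over $t=-1$, so $a_1+a_2\sim b_1+b_2$. For every $M$ it follows that
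$$\nu_*M(-a_1-a_2-a_3-a_4)\cong\nu_*M(-b_1-b_2-a_3-a_4).$$
These sheaves are the images of two distinct points of $Z_M$, at which all the $V_i$ are coordinate axes.

By (c), the identity printed in [FGOP, Theorem 6.4(i)] fails on this fibre. Its amended form (b) and the duality (a) hold on every fibre.
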